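\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Avoidable paths by counting connected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bonamy, Defrain, Hatzel and Thiebaut
that a graph with an induced path on $k$ vertices has an avoidable one. It
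suffices to take such a path with as many connected sets as possible in its
non-neighbourhood. The proof is a single exchange, with no induction, no
contraction and no case analysis. The same exchange gives the stronger theorem
of Gurvich et al.\ that every induced path can be shifted to an avoidable one,
and a variant shows that $2^{O(\sqrt n)}$ shifts suffice in an $n$-vertex graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

A vertex is \emph{simplicial} if its neighbours are pairwise adjacent.
Dirac~\cite{dirac} showed that such a vertex exists in every \emph{chordal}
graph, meaning a graph with no induced cycle on four or more vertices. In an
arbitrary graph, one can still find a vertex $v$ such that every induced path
$xvy$ closes into an induced cycle. This goes back to Ohtsuki, Cheung and
Fujisawa~\cite{ocf}, and is the first case of the theorem discussed here.

\subsection{From induction to counting}

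We write $P_k$ for an induced path on $k$ vertices, and call a graph
\emph{$P_k$-free} if it has none. The notion below is due to Beisegel et
al.~\cite{bcgms}; our terminology follows~\cite{bdht}.

\begin{definition}[Avoidable path]
Let $P$ be an induced path of a graph $G$. An induced path $xPy$, obtained by
adding one vertex at each end of $P$, is an \emph{extension} of $P$. The
extension is \emph{failing} if it lies on no induced cycle of $G$. We call $P$
\emph{avoidable} in $G$ if none of its extensions is failing.
\end{definition}

Beisegel et al.\ conjectured the next statement and proved it for $k=2$. For
graphs whose induced cycles have at most $k+2$ vertices, it had been obtained
by Chv\'atal, Rusu and Sritharan~\cite{crs}.

\begin{theorem}[Bonamy et al.~\cite{bdht}]\label{thm:main}
Let $k\geq 1$. If a graph contains a $P_k$, then it contains an avoidable $P_k$.
\end{theorem}

The proof in~\cite{bdht} is a simultaneous induction on two properties, and
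uses a lemma that carries avoidability through an edge contraction. The
shortest earlier proof that we know is by Gurvich, Krnc, Milani\v{c} and
Vyalyi~\cite[Theorem~5.1]{beyond}. In a minimal counter-example $G$, they take a
maximal connected set $U$ such that $G-N[U]$ contains a $P_k$. Induction gives
an avoidable $P_k$ of $G-N[U]$, which is then shown to be avoidable in $G$ by
cases, according to where the ends of an extension lie.

Both proofs obtain the path from a smaller graph, and must then transfer its
avoidability to $G$. We instead name the path at the outset:
\begin{quote}
\emph{any $P_k$ that maximises the number of connected sets in its
non-neighbourhood is avoidable.}
\end{quote}
This is Theorem~\ref{thm:count}, whose proof is self-contained. We keep two
observations from~\cite{bdht,beyond}: an extension can be closed through a
connected set that is adjacent to both its ends and not to its interior, and
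sliding a path towards one end of an extension frees the other end. Moving a
path so as to enlarge the components that it leaves is also a familiar idea from
the study of non-separating cycles; see~\cite{tt}. Our contribution is the
quantity to be maximised, which replaces the induction, the set $U$ and the
cases.

\subsection{Consequences}

Two paths are \emph{shifts} of each other if they consist of the first $k$ and
the last $k$ vertices of some $P_{k+1}$. The following strengthening of
Theorem~\ref{thm:main} was originally proved by reworking the induction
of~\cite{bdht}. Here it needs no further argument, because our exchange is a
shift.

\begin{corollary}[Gurvich et al.~\cite{shifting}]\label{cor:shift}
From any induced path, some sequence of shifts leads to an avoidable path.
\end{corollary}

Counting with weights recovers the refined statement of~\cite{bdht}, which
says where an avoidable path can be found.

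\begin{corollary}[Bonamy et al.~\cite{bdht}]\label{cor:away}
Let $X$ be a connected set of vertices of a graph $G$. If $G-N[X]$ contains a
$P_k$, then it contains a $P_k$ that is avoidable in $G$.
\end{corollary}

Both corollaries are derived at the end of Section~\ref{sec:proof}. In
Section~\ref{sec:algorithm} we turn the exchange into an algorithm, and bound
the number of shifts in Corollary~\ref{cor:shift} by $2^{O(\sqrt n)}$ for
$n$-vertex graphs, independently of $k$.

\section{An extremal choice}\label{sec:proof}

Graphs are finite and simple. A set $S$ of vertices of $G$ is \emph{connected}
if it is non-empty and the induced subgraph $G[S]$ is connected. We write $N[S]$
for the set of vertices that are in $S$ or have a neighbour in $S$, and $N[P]$
for $N[V(P)]$.

\begin{definition}[The family $\cC(P)$]
For an induced path $P$ of $G$, let $\cC(P)$ be the family of all connected
sets that are disjoint from $N[P]$.
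\end{definition}

We stress that the members of $\cC(P)$ need not be whole components of $G-N[P]$.

\begin{theorem}\label{thm:count}
If an induced path $P$ of a graph $G$ is not avoidable, then it has a shift
$P'$ with $|\cC(P')|>|\cC(P)|$.
\end{theorem}

\begin{proof}
Let $xPy$ be a failing extension. Let $\cA$ consist of the sets in $\cC(P)$ that
contain a neighbour of $x$, and $\cB$ of those that contain a neighbour of $y$.
No set $S$ is in both, since a shortest $x$--$y$ path in $G[S\cup\{x,y\}]$
would close $xPy$ into an induced cycle. By symmetry, assume $|\cA|\geq|\cB|$.

Let $P'$ be the shift of $P$ obtained by deleting the first two vertices of
$xPy$. Then $x\notin N[P']$, as $xPy$ is induced, and
$N[P']\subseteq N[P]\cup N[y]$. Hence $\cC(P')$ contains
\begin{enumerate}[(i)]
  \item every set in $\cC(P)\setminus\cB$;
  \item the set $S\cup\{x\}$ for every $S\in\cA$, because $S\notin\cB$;
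  \item the set $\{x\}$.
\end{enumerate}
These sets are distinct, since the members of $\cC(P)$ are non-empty and do not
contain $x$. Therefore
\[
  |\cC(P')|\;\geq\;|\cC(P)|-|\cB|+|\cA|+1\;>\;|\cC(P)|.\qedhere
\]
\end{proof}

In particular, a $P_k$ that maximises $|\cC(P)|$ is avoidable, and
Theorem~\ref{thm:main} is proved. For Corollary~\ref{cor:shift}, maximise only
over the paths that can be reached from the given one by shifts.

\begin{proof}[Proof of Corollary~\ref{cor:away}]
Let $n=|V(G)|$. Give a set weight $2^n$ if it contains $X$ and weight $1$
otherwise, and let $w$ denote the total weight of a family. In the proof above,
name the ends so that $w(\cA)\geq w(\cB)$. Adding $x$ to a set cannot lower its
weight, so (i)--(iii) give
\[
  w(\cC(P'))\;\geq\; w(\cC(P))-w(\cB)+w(\cA)+1\;>\;w(\cC(P)).
\]
Thus a $P_k$ of $G$ that maximises $w(\cC(P))$ is avoidable in $G$. If $P$ lies
in $G-N[X]$, then $X\in\cC(P)$ and $w(\cC(P))\geq 2^n$. Otherwise no member of
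$\cC(P)$ contains $X$, and $w(\cC(P))<2^n$. So every maximiser lies in $G-N[X]$.
\end{proof}

\section{An algorithm for
\texorpdfstring{Corollary~\ref{cor:shift}}{Corollary 1.3}}\label{sec:algorithm}

The proof suggests shifting the path for as long as it has a failing extension.
To choose the direction, it turns out to be enough to count vertices. Given an
extension $xPy$, let $D_x$ and $D_y$ be the vertex sets of the components of
$G-(N[P]\setminus\{x,y\})$ that contain $x$ and $y$, respectively. The extension
is failing exactly when $D_x\neq D_y$. Algorithm~\ref{alg:shift} moves towards
the smaller of the two.

\begin{algorithm}[ht]
\caption{shifts an induced path $P$ of $G$ until it is avoidable.}
\label{alg:shift}
\begin{algorithmic}[1]
  \Procedure{Shift}{$G,P$}
    \While{$P$ has a failing extension}
      \State write one as $xPy$, oriented so that $|D_x|\geq|D_y|$
      \State $P\gets xPy$ without its first two vertices
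    \EndWhile
    \State \Return $P$
  \EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proposition}
On an $n$-vertex graph, Algorithm~\ref{alg:shift} stops after $2^{O(\sqrt n)}$
shifts.
\end{proposition}

\begin{proof}
Let $\Phi(P)$ count the non-empty vertex sets, connected or not, that lie within
a single component of $G-N[P]$. Consider a step from $P$ to $P'$. A component
of $G-N[P]$ that is not contained in $D_y\setminus\{y\}$ has no neighbour of
$y$, and so is disjoint from $N[P']$. Hence at most $2^{|D_y|-1}-1$ sets cease
to be counted. The set $D_x$ is connected and disjoint from $N[P']$, so its
$2^{|D_x|-1}$ subsets containing $x$ are newly counted. It follows that
$\Phi(P')>\Phi(P)$.

Now $\Phi(P)=\sum_K(2^{|V(K)|}-1)$, where $K$ ranges over the components of
$G-N[P]$. This depends only on the component sizes, which form a partition of an
integer less than $n$. An integer $m$ has $2^{O(\sqrt m)}$ partitions~\cite{hr},
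so $\Phi$ takes only $2^{O(\sqrt n)}$ values.
\end{proof}

An iteration takes time $O(n^4)$, using one graph search for each pair $x,y$.
Once a $P_k$ is given, an avoidable $P_k$ can therefore be found in time
$2^{O(\sqrt n)}$, whatever the value of $k$.

\section{Conclusion}

The existence of avoidable paths reduces to a local fact: of the two shifts
offered by a failing extension, at least one increases the number of connected
sets away from the path. We do not know how quickly such improvements must come
to an end. Gurvich et al.~\cite{shifting} left open whether their recursive
shifting procedure runs in polynomial time, and the same can be asked of ours.

\begin{question}
Is the number of shifts made by Algorithm~\ref{alg:shift} bounded by a
polynomial in $n$ that does not depend on $k$?
\end{question}

\end{document}
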